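\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{definition}[equation]{Definition}

\newcommand\step[2]{\medbreak\noindent{\bf Step #1.} {\sl #2}\smallbreak}
\newcommand\cA{\mathcal A}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\eps{\epsilon}
\newcommand\var{\operatorname{var}}
\newcommand\cls[1]{\langle#1\rangle}

\begin{document}

\title[Bijective and irreducible codings]{Bijective codings of Bowen factors and irreducible injective codings of diffeomorphisms}
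\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any factor of the regular part of a Markov shift with a locally finite Bowen relation is the \emph{bijective} image of a Markov shift, with the same modulus of continuity. This removes both the finite-to-one assumption and the exceptional null set from a theorem of J.~Buzzi. Given a local product structure, we also build injective codings which are \emph{irreducible}.

As an application, the $\chi$-hyperbolic measures in a homoclinic class, in any dimension, have an injective H\"older-continuous coding by one irreducible Markov shift, and every basic set is the bijective H\"older image of such a shift. Finally, we show that a basic set has no locally compact injective coding unless it is totally disconnected. This settles two questions of Buzzi.
\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, \emph{measure} means ergodic invariant Borel probability measure. A Markov shift is the space of bi-infinite paths on a countable directed graph. It is \emph{irreducible}, or transitive, when the graph is strongly connected (see Section~\ref{s-def}). Given $\chi>0$, a measure of a diffeomorphism is \emph{$\chi$-hyperbolic} when it has Lyapunov exponents of both signs, all of modulus larger than $\chi$. We use the homoclinic relation between hyperbolic measures of \cite[Sec.~2]{BCS}, which is defined by transverse intersections of Pesin manifolds.

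Sarig \cite{Sarig}, for surfaces, and Ben Ovadia \cite{BO1}, in higher dimension, coded the $\chi$-hyperbolic measures by a Markov shift in a finite-to-one way. Buzzi \cite{Buzzi} made this coding injective. Buzzi, Crovisier and Sarig \cite{BCS} made it irreducible over each homoclinic class. We obtain both properties at once:

\begin{theorem}\label{t-class}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism, $\alpha>0$, of a closed manifold $M$. Let $\chi>0$ and let $\mu$ be a $\chi$-hyperbolic measure. There are an irreducible Markov shift $(S,\tilde X)$ and a H\"older-continuous map $\tilde\pi:\tilde X\to M$ with $\tilde\pi\circ S=f\circ\tilde\pi$ such that:
\begin{itemize}
\item $\tilde\pi$ is injective on all of $\tilde X$;
\item $\tilde\pi(\tilde X)$ carries every $\chi$-hyperbolic measure homoclinically related to $\mu$;
\item every measure on $\tilde X$ projects to a hyperbolic measure homoclinically related to $\mu$.
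\end{itemize}
\end{theorem}

Question~2 of \cite{Buzzi} asks for such a coding of the $\chi$-hyperbolic measures of a transitive $C^\infty$ surface diffeomorphism. Call a hyperbolic measure \emph{trivial} if it sits on a periodic saddle with no transverse homoclinic point.

\begin{corollary}\label{c-surface}
Let $f$ be a topologically transitive $C^\infty$ diffeomorphism of a closed surface and let $\chi>0$. The nontrivial $\chi$-hyperbolic measures, if there are any, are all carried by the image of a single irreducible Markov shift under an injective H\"older-continuous semiconjugacy.
\end{corollary}

Trivial measures cannot be included in general (Appendix~\ref{a-saddle}). In the uniformly hyperbolic case we code every point. Recall that a \emph{basic set} is a compact, transitive, locally maximal hyperbolic set.

\begin{theorem}\label{t-basic}
For every basic set $\Lambda$ of a diffeomorphism, there are an irreducible Markov shift $\tilde X$ and a H\"older-continuous semiconjugacy $\tilde\pi:\tilde X\to\Lambda$ which is a bijection.
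\end{theorem}

Question~4 of \cite{Buzzi} asks whether injective codings of Bowen factors can be chosen locally compact. The answer is no, even if one gives up irreducibility, H\"older continuity and a null set. Any hyperbolic toral automorphism is a counterexample:

\begin{theorem}\label{t-lc}
Let $\Lambda$ be a basic set of $f:M\to M$. There is a continuous injective semiconjugacy from a locally compact Markov shift to $M$ whose image carries all measures of $\Lambda$ if and only if $\Lambda$ is totally disconnected.
\end{theorem}

\subsection{General theorem}

Let $(S,X)$ be a Markov shift with alphabet $\cA$. Its \emph{regular part} $X^\#$ consists of the sequences in which some symbol appears at infinitely many positive times and some symbol at infinitely many negative times. It carries all measures and contains all compact invariant sets. Let $T$ be a bijection of a set $Y$. A \emph{semiconjugacy} $\pi:X^\#\to Y$ is a map with $\pi\circ S=T\circ\pi$. The next notion is due to Boyle and Buzzi \cite{BB}, after Bowen \cite{Bowen78}.

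\begin{definition}
A \emph{Bowen relation} for $\pi$ is a reflexive symmetric relation $\sim$ on $\cA$ such that, for $x,x'\in X^\#$,
$$\pi(x)=\pi(x')\iff x_n\sim x'_n\text{ for all }n\in\ZZ.$$
It is \emph{locally finite} if each symbol is related to finitely many symbols.
\end{definition}

Irreducibility will require a geometric assumption. Suppose that $T$ is a homeomorphism of a metric space and that $\pi$ is continuous. For $n\geq0$, set
$$\var_n(\pi):=\sup\{d(\pi x,\pi x'):x_{[-n,n]}=x'_{[-n,n]}\}.$$

\begin{definition}\label{d-lps}
Let $\cM$ be a family of measures of $T$. It is \emph{open} if $\{\nu:\pi_*\nu\in\cM\}$ is weak-$*$ open among the measures of $X$. A compact invariant set $K\subset X$ is \emph{admissible} if all measures carried by $\pi(K)$ belong to $\cM$.

We say that $\pi$ has \emph{local product structure over $\cM$} if, for every admissible $K$, there is a compact invariant set $K'\subset X$ as follows. For each $\eps>0$ there is $\delta>0$ such that, for all $y,y'\in\pi(K)$ with $d(y,y')<\delta$, some $y''\in\pi(K')$ satisfies
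$$d(T^{-n}y'',T^{-n}y)<\eps\quad\text{and}\quad d(T^ny'',T^ny')<\eps\qquad(n\geq0).$$
\end{definition}

\begin{maintheorem}
Let $X$ be a Markov shift and let $\pi:X^\#\to Y$ be a semiconjugacy with a locally finite Bowen relation.
\begin{enumerate}[\rm(A)]
\item There are a Markov shift $Z$ and a $1$-Lipschitz map $\phi:Z\to X^\#$ such that $\pi\circ\phi$ is a semiconjugacy and a bijection from $Z$ onto $\pi(X^\#)$.
\item Assume moreover that $X$ is irreducible, that $T$ is a homeomorphism of a metric space, and that $\pi$ is uniformly continuous and has local product structure over an open family $\cM$. Then there are an irreducible Markov shift $\tilde X$ and an injective semiconjugacy $\tilde\pi:\tilde X\to\pi(X^\#)$ such that:
\begin{itemize}
\item[-] $\var_n(\tilde\pi)\leq2\var_n(\pi)$ for all $n\geq0$;
\item[-] $\tilde\pi(\tilde X)$ contains $\pi(K)$ for every admissible $K$;
\item[-] $\tilde\pi(\tilde X)$ carries $\pi_*\nu$ for every measure $\nu$ of $X$ with $\pi_*\nu\in\cM$.
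\end{itemize}
\end{enumerate}
\end{maintheorem}

The Main Theorem of \cite{Buzzi} assumes in addition that $\pi$ is Borel and finite-to-one, and its coding covers $\pi(X^\#)$ only up to a set which is null for all measures. Part~(A) therefore contains it. In particular, the whole set coded by the regular part of the shift in \cite{Sarig,BO1} has a bijective H\"older-continuous coding.

\subsection{Further results, comments, and questions}

\subsubsection*{Earlier irreducible codings}
The irreducible codings of \cite{BCS,BO2,LOP} are finite-to-one on their regular parts. Those of \cite[Sec.~5.1]{Buzzi} are injective almost everywhere for one given measure, or on the sequences that see a magic word infinitely often. The latter are used in the prime orbit theorem of Liao and Tong \cite{LT}, where the remaining periodic orbits need a separate estimate. For $C^\infty$ surface diffeomorphisms, \cite[Thm.~3]{BCS} conjugates each homoclinic class to an irreducible Markov shift, but the conjugacy is only Borel and ignores the measures with zero entropy.

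\subsubsection*{Ingredients of the proof}
We represent a point by the sets of symbols that its preimages use at each time. Coding by sets of related symbols goes back to Manning \cite{Manning} and is central in \cite{BB,Buzzi}. The proof in \cite{Buzzi} treats one cardinality at a time. We instead recognize a complete fiber by counters which obey local rules and are uniquely determined by them. Similar devices are known for finite automata on infinite words, such as the ranks of \cite{KV}. For sofic shifts, (A) is close to the existence of unambiguous automata \cite{Arnold,Carton}.

For (B) we borrow magic words and loop graphs from \cite[Chap.~9]{LM} and \cite{Buzzi}. The new step is to connect the orbits that avoid a marker to the main component, and to withdraw from that component exactly the points which would then be coded twice.

\subsubsection*{The assumptions}
Local finiteness cannot be dropped from (A), nor the product structure from (B). Examples are given in Appendix~\ref{a-remarks}.

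\subsubsection*{All hyperbolic measures}
We do not answer Question~3 of \cite{Buzzi}, on continuous codings of all hyperbolic measures (see \cite{BO3} for partial results). By (A), it would be enough to find a continuous coding with a locally finite Bowen relation, however large its fibers.

\subsection{Outline of the paper}
Section~\ref{s-def} fixes notation. Part~(A) is proved in Section~\ref{s-bij}. Section~\ref{s-markers} builds the markers used in Section~\ref{s-irr} to prove Part~(B). Section~\ref{s-app} contains the applications to diffeomorphisms and Section~\ref{s-obs} the proof of Theorem~\ref{t-lc}.

\section{Definitions and first properties}\label{s-def}

\subsection{Symbolic dynamics}
We write $\NN=\{0,1,2,\dots\}$. Graphs are directed, countable and without multiple arrows. A \emph{path} is a sequence of vertices $(x_n)_{n\in I}$, indexed by an interval $I\subset\ZZ$, with $x_n\to x_{n+1}$. The Markov shift of a graph is the set of its paths indexed by $\ZZ$, with the left shift $S$ and the distance $d(x,x')=\exp(-\inf\{|n|:x_n\neq x'_n\})$.

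We shall use the Lusin--Suslin theorem: an injective Borel map between Polish spaces sends Borel sets to Borel sets \cite[(15.1)]{Kechris}. Conversely, every Borel subset of a Polish space is the image of a closed subset of $\NN^\NN$ under a continuous injection \cite[(13.7)]{Kechris}.

\subsection{Tubes}
In Sections \ref{s-def} to \ref{s-irr}, $X$, $\pi$ and $\sim$ are as in the Main Theorem, and paths are taken in the graph of $X$ unless another graph is named. Two paths $x,x'$ on the same interval are \emph{related} if $x_n\sim x'_n$ throughout. By local finiteness, a bi-infinite path related to some $x\in X^\#$ is regular. These paths therefore form the fiber $\cls x:=\pi^{-1}(\pi x)$, which we call the \emph{class} of $x$. Classes are closed, and being related is transitive on $X^\#$.

A \emph{tube} is a sequence $B=(B_n)$ of finite subsets of $\cA$. A path $x$ \emph{runs in} $B$ if $x_n\in B_n$ whenever $x_n$ is defined. For $x\in X^\#$, set
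$$A_n(x):=\{x'_n:x'\in\cls x\},\qquad A(x):=(A_n(x))_{n\in\ZZ},$$
and let $\Omega:=\{A(x):x\in X^\#\}$. Thus $\Omega\subset\cF^\ZZ$, where $\cF$ is the countable set of nonempty finite subsets of $\cA$. The following facts are immediate and will be used without comment.
\begin{itemize}
\item[-] The symbols in $A_n(x)$ are pairwise related.
\item[-] The bi-infinite paths running in $A(x)$ are exactly the elements of $\cls x$. So two tubes of $\Omega$ with a common bi-infinite path are equal.
\item[-] Any path running in $A(x)$ extends to a bi-infinite one running in $A(x)$.
\end{itemize}
Hence $\bar\pi(A(x)):=\pi(x)$ defines a bijective semiconjugacy $\bar\pi:\Omega\to\pi(X^\#)$.

\begin{lemma}\label{l-usc}
Let $x\in X^\#$ and $n\in\ZZ$.
\begin{enumerate}[\rm(a)]
\item There is $\rho$ such that every path related to $x_{[n-\rho,n+\rho]}$ is in $A_n(x)$ at time $n$. In particular $A_n(x')\subset A_n(x)$ for all $x'\in X^\#$ close to $x$, and $x\mapsto A(x)$ is Borel.
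\item If $x'\in X^\#$ agrees with $x$ on $[n,\infty)$ and $A_n(x')\subset A_n(x)$, then $A_k(x')\subset A_k(x)$ for all $k\geq n$. The same holds with time reversed.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed for every $\rho$, local finiteness and a diagonal extraction would give an element of $\cls x$ outside $A_n(x)$ at time $n$. For (b), let $x''\in\cls{x'}$. As $x''_n\in A_n(x)$, we can change $x''$ before time $n$ so that this part runs in $A(x)$. The resulting path is related to $x$.
\end{proof}

\section{Bijective codings}\label{s-bij}

We describe $\Omega$ by two conditions, then enforce each of them by counters.

\subsection{Recognizing a class}
For $F\in\cF$, let $F^\sim$ be the finite set of symbols related to \emph{all} elements of $F$. For $A\in\cF^\ZZ$, let $A^\sim:=(A_n^\sim)_{n\in\ZZ}$.

\begin{lemma}\label{l-char}
A tube $A\in\cF^\ZZ$ belongs to $\Omega$ if and only if:
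\begin{enumerate}[\rm(i)]
\item $A$ belongs to the regular part of $\cF^\ZZ$;
\item for all $n$, $A_n=\{x_n:x\in X\text{ runs in }A^\sim\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=A(x)$. The symbol $x_n$ leaves finitely many possibilities for $A_n$, which gives (i). Elements of $\cls x$ run in $A^\sim$, and any path running in $A^\sim$ is related to $x$. This gives (ii).

Conversely, assume (i) and (ii), and let $C$ be the set of $x\in X$ running in $A^\sim$. It is nonempty and its elements run in $A$. So they are regular and pairwise related. Fix $x\in C$; then $C\subset\cls x$. By transitivity, any $x'\in\cls x$ is related to every element of $C$, so it runs in $A^\sim$ by (ii). Thus $C=\cls x$ and $A=A(x)$.
\end{proof}

\subsection{Counters}

\begin{lemma}\label{l-life}
Let $A\in\cF^\ZZ$. There is a unique sequence of functions $h_n:A_n^\sim\to\{1,2,\dots,\infty\}$, $n\in\ZZ$, such that
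\begin{equation}\label{e-life}
h_n(b)=1+\max\{h_{n+1}(c):c\in A_{n+1}^\sim,\ b\to c\}\qquad(\max\emptyset:=0).
\end{equation}
Moreover, $h_n(b)=\infty$ if and only if some path on $[n,\infty)$ starts at $b$ and runs in $A^\sim$.
\end{lemma}

\begin{proof}
Consider the paths that start at $b$ at time $n$ and run in $A^\sim$. The supremum of their numbers of vertices solves \eqref{e-life}. For any solution, induction on $k$ shows that $h_n(b)\geq k$ exactly when there is such a path with $k$ vertices. This gives uniqueness. The last assertion is K\"onig's lemma.
\end{proof}

\begin{lemma}\label{l-reg}
Let $a\in\NN^\ZZ$. The following system in $\theta_n=(c_n,m_n,t_n)\in\NN^3$, $n\in\ZZ$,
\begin{equation}\label{e-reg}
c_n=c_{n+1},\quad m_n=\min(a_n,m_{n+1}),\quad
t_n=\begin{cases}0&\text{if }a_n=m_n=c_n,\\ t_{n+1}+1&\text{otherwise,}\end{cases}
\end{equation}
has exactly one solution if $\liminf_{n\to+\infty}a_n<\infty$, and none otherwise.
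\end{lemma}

\begin{proof}
Suppose that $c:=\liminf_{n\to+\infty}a_n$ is finite. Put $c_n:=c$ and $m_n:=\min_{k\geq n}a_k$. Then $a_k=m_k=c$ for arbitrarily large $k$. Letting $n+t_n$ be the first such $k\geq n$ gives a solution.

Conversely, take a solution and let $c$ be the common value of the $c_n$. As $t_n$ cannot decrease forever, $a_k=m_k=c$ for arbitrarily large $k$. For each such $k\geq n$ we have $m_n=\min(a_n,\dots,a_k)$. Hence $m_n=\min_{k\geq n}a_k$ and $c=\lim_{n\to+\infty}m_n=\liminf_{n\to+\infty}a_n$. These data determine $(t_n)$.
\end{proof}

\subsection{Proof of Part (A)}
Fix an injection $\iota:\cF\to\NN$. We define a graph whose vertices are the tuples $(F,h^+,h^-,\theta^+,\theta^-)$, where $F\in\cF$, $\theta^\pm\in\NN^3$, and $h^\pm:F^\sim\to\{1,2,\dots,\infty\}$ satisfy
$$F=\{b\in F^\sim:h^+(b)=h^-(b)=\infty\}.$$
There are countably many of them. Draw an arrow
$$(A_n,h_n^\pm,\theta_n^\pm)\to(A_{n+1},h_{n+1}^\pm,\theta_{n+1}^\pm)$$
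when $h^+,\theta^+$ satisfy \eqref{e-life} and \eqref{e-reg} with $a_k:=\iota(A_k)$, and $h^-,\theta^-$ satisfy the time-reversed relations (exchange $n$ and $n+1$, and replace $b\to c$ by $c\to b$). Let $Z$ be the Markov shift of this graph. Write $\lambda(v):=F$ for the first entry of a vertex $v$, and $\lambda(z):=(\lambda(z_n))_{n\in\ZZ}$.

By Lemmas \ref{l-life} and \ref{l-reg} and their time reversals, a tube $A\in\cF^\ZZ$ has at most one preimage under $\lambda$, and has one exactly when it satisfies (i) and (ii) of Lemma~\ref{l-char}. Therefore
\begin{equation}\label{e-bij}
\lambda:Z\to\Omega\text{ is a bijection commuting with the shifts.}
\end{equation}
In particular $\Omega$ is Borel.

Enumerate $\cA$ and define $x=\phi(z)$ as follows. Let $x_0$ be the first element of $\lambda(z_0)$. For $n\geq0$, let $x_{n+1}$ be the first successor of $x_n$ in $\lambda(z_{n+1})$, and $x_{-n-1}$ the first predecessor of $x_{-n}$ in $\lambda(z_{-n-1})$. Then $x_{[-n,n]}$ depends only on $z_{[-n,n]}$, so $\phi$ is $1$-Lipschitz. Since $x$ runs in $\lambda(z)$, it is regular and $\pi\circ\phi=\bar\pi\circ\lambda$. This is a bijective semiconjugacy onto $\pi(X^\#)$.\qed

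\section{Markers}\label{s-markers}

In this section $X$ is irreducible and $\pi(X^\#)$ is infinite. We find places at which tubes of $\Omega$ can be cut and reassembled freely.

\subsection{A magic word}
Choose $x^*\in X^\#$ such that $A_*:=A_0(x^*)$ has the least possible cardinality. Thus
\begin{equation}\label{e-min}
\text{if $A\in\Omega$ and $A_n\subset A_*$, then $A_n=A_*$.}
\end{equation}
By Lemma~\ref{l-usc}(a) there is a word $u=x^*_{[-\rho,\rho]}$ such that every path related to $u$ has its central symbol in $A_*$. A tube is \emph{pinched at $n$} if $u$ runs in it on $[n-\rho,n+\rho]$. If $A\in\Omega$ is pinched at $n$, then $A_n=A_*$ by \eqref{e-min}.

Any nonempty $J\subset\ZZ$ \emph{cuts} $\ZZ$ into closed intervals: those between consecutive elements of $J$, and at most two half-lines.

\begin{lemma}\label{l-splice}
Let $B\in\cF^\ZZ$ be pinched and equal to $A_*$ at each time in a nonempty set $J$. If $B$ agrees with some element of $\Omega$ on each interval cut by $J$, then $B\in\Omega$.
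\end{lemma}

\begin{proof}
We apply Lemma~\ref{l-char}. In each time direction, either $A_*$ recurs or $B$ eventually agrees with an element of $\Omega$. This gives (i). Each symbol of $B_n$ lies on a bi-infinite path running in $B$, hence in $B^\sim$. Conversely, let $x\in X$ run in $B^\sim$. It is related to $u$ around each $n\in J$, so $x_n\in A_*=B_n$. Let $I$ be an interval cut by $J$, on which $B$ agrees with $A\in\Omega$. The path $x_I$ runs in $A^\sim$ and its endpoints lie in $A$. So it extends to a bi-infinite path running in $A^\sim$, and therefore runs in $A$. Thus $x$ runs in $B$, proving (ii).
\end{proof}

\subsection{Marks and pieces}

\begin{lemma}\label{l-words}
There are words $p,q,r$ with a common length $L>\rho+1$ such that:
\begin{enumerate}[\rm(i)]
\item all their concatenations are paths, and $u$ occurs at every junction, centered at the first letter after the junction;
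\item none of the three is related to a subword of a concatenation of copies of the other two;
\item if $0<k<L$, two copies of $pq$ shifted by $k$ are not related on their overlap.
\end{enumerate}
\end{lemma}

\begin{proof}
The periodic sequences containing $u$ are dense in $X$ and classes are closed. As $\pi(X^\#)$ is infinite, these sequences have infinitely many images. So we can pick periodic $x^1,x^2,x^3$, reading $u$ on $[-\rho,\rho]$, whose images lie on distinct orbits. Let $l>\rho$ be a common period, let $L\geq2l$ be a large multiple of $l$, and let $p,q,r$ be the restrictions of $x^1,x^2,x^3$ to $[0,L)$. Then (i) holds.

Two $l$-periodic sequences related at $l$ consecutive times are related everywhere. So subwords of length $l$ of two different $x^i$ are never related. This gives (ii). It also gives (iii) for $l\leq k<L$, since the last $k$ letters of $p$ then face the first $k$ letters of $q$.

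Finally let $0<k<l$, and let $x$ agree with $x^1$ at negative times and with $x^2$ at the other times. If $x$ were related to $S^kx$, it would be related to $S^{klm}x$ for all $m\in\ZZ$. Letting $m\to\pm\infty$, it would be related to both $x^1$ and $x^2$, which is impossible. So $x_i\not\sim x_{i+k}$ for some $i$ independent of $L$. Hence (iii) holds for these finitely many $k$ once $L$ is large.
\end{proof}

A tube is \emph{marked at $n$} if $pq$ runs in it on $[n-L,n+L)$. A tube of $\Omega$ is pinched at its marks, and by (iii) these are at least $L$ apart. If it has a mark, its \emph{pieces} are its restrictions to the intervals cut by its marks, considered up to translation. A piece is \emph{finite}, \emph{forward} or \emph{backward} according to whether its interval is $[s,t]$, $[s,\infty)$ or $(-\infty,t]$. It equals $A_*$ at its endpoints. We concatenate pieces by identifying endpoints.

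\begin{proposition}\label{p-free}
Any concatenation of pieces that fills $\ZZ$ belongs to $\Omega$ and is marked exactly at the junctions.
\end{proposition}

\begin{proof}
The word $p$ runs just before the right endpoint of a piece, and $q$ runs from its left endpoint. So the junctions are marked, and Lemma~\ref{l-splice} applies. Any other mark $n$ would be at distance at least $L$ from all junctions. Then $[n-L,n+L)$ would lie within one piece, and $n$ would be a mark of the tube from which this piece was cut, a contradiction.
\end{proof}

\subsection{Signatures}
Let $j\geq1$. A piece has \emph{initial signature $j$} if $q^jr$ runs in it from its left endpoint. It has \emph{terminal signature $j$} if $rp^j$ runs in it, ending just before its right endpoint. Since $r$ is related to neither $p$ nor $q$, a piece has at most one signature of each kind. Signatures can be prescribed:

\begin{lemma}\label{l-sign}
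Let $A\in\Omega$ be marked at $t$ and let $j\geq1$.
\begin{enumerate}[\rm(a)]
\item Put $s:=t-(j+1)L$. There is $A'\in\Omega$, equal to $A$ on $[t,\infty)$, in which $pq^jr$ runs on $[s-L,t)$, and whose marks in $(s,\infty)$ are those of $A$ in $(t,\infty)$.
\item Put $s:=t+(j+1)L$. There is $A'\in\Omega$, equal to $A$ on $(-\infty,t]$, in which $rp^jq$ runs on $[t,s+L)$, and whose marks in $(-\infty,s)$ are those of $A$ in $(-\infty,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $x\in X^\#$ reading $pq^jrq$ on $[s-L,t+L)$, so that $A_t(x)=A_*=A_t$. Let $A'$ be $A(x)$ up to time $t$ and $A$ afterwards. The word $pq^jrq$ runs in $A'$. So $A'$ is pinched at $t$, and $A'\in\Omega$ by Lemma~\ref{l-splice}. It is marked at $s$, hence not in $(s,s+L)$. A mark in $[s+L,t+L)$ would make $p$ related to a subword of $q^jrq$. In $[t+L,\infty)$ the tubes $A$ and $A'$ have the same marks, and $A$ has none in $(t,t+L)$. Item (b) is proved in the same way with the word $prp^jq$.
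\end{proof}

\section{Irreducible codings}\label{s-irr}

We now make the assumptions of Part (B). The set $X^\#$ contains a dense orbit. So if $\pi(X^\#)$ is finite, it is a single periodic orbit and we take a cycle for $\tilde X$. From now on $\pi(X^\#)$ is infinite, and Section~\ref{s-markers} applies.

\subsection{The unmarked tubes}
Let $Z$ and $\lambda$ be as in \eqref{e-bij}. Let $\cH_0$ be the graph whose vertices are the words of length $2L$ of $Z$ in whose $\lambda$-image $pq$ does not run, with the usual arrows between overlapping words. For such a vertex $v$, let $\lambda(v)$ be the value of $\lambda$ at its first letter. Then $\lambda$ is a bijection from the bi-infinite paths on $\cH_0$ to the unmarked tubes of $\Omega$.

Call such a path $z$ \emph{admissible} if some element of an admissible set runs in $\lambda(z)$. Let $\cH$ be the subgraph of $\cH_0$ induced on the vertices visited by admissible paths. For each vertex $v$ of $\cH$, fix an admissible path $z^v$ with $z^v_0=v$, and an element $\xi^v$ of an admissible set running in $\lambda(z^v)$. Note that $z^v$ is a path on $\cH$.

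\begin{lemma}\label{l-meas}
Let $\nu$ be a measure on $X$ with $\pi_*\nu\in\cM$. For $\nu$-a.e.\ $x$, either $A(x)$ has a mark or $A(x)=\lambda(z)$ for a path $z$ on $\cH$.
\end{lemma}

\begin{proof}
By ergodicity we may assume that $A(x)$ is a.e.\ unmarked. Then $A(x)=\lambda(z)$ for a path $z$ on $\cH_0$, which is an equivariant Borel function of $x$. Almost every $x$ is generic for $\nu$ and satisfies $(x_n,z_n)=(x_0,z_0)$ for infinitely many $n>0$. Repeating the first $n$ terms gives a periodic path $z'$ on $\cH_0$ through $z_0$, and a periodic $x'$ running in $\lambda(z')$. As $n\to\infty$, the measure on the orbit of $x'$ tends to $\nu$. Since $\cM$ is open, this orbit is eventually admissible. So $z_0$ is a.e.\ a vertex of $\cH$, and by invariance so is every $z_k$.
\end{proof}

\subsection{Entries and exits}
Fix a vertex $v$ of $\cH$. Only finitely many pairs $(c,c')$ satisfy $c\in\lambda(v)$ and $c'\sim c$. By diagonal extraction, there is therefore $N_v\geq2L$ such that the following property and its time reversal hold:
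\begin{itemize}
\item[(E0)] if $x,x'$ are related paths on $[-N_v,0]$ and $x$ runs in $\lambda(z^v)$, then there are related paths on $(-\infty,0]$ ending at $x_0$ and $x'_0$, the first of which runs in $\lambda(z^v)$.
\end{itemize}

Choose a symbol occurring in $\xi^v$ at negative times $-n_i\to-\infty$, and a loop at this symbol containing $pq$. Let $\xi^{v,i}$ be obtained from $\xi^v$ by inserting this loop at time $-n_i$, leaving the coordinates in $[-n_i,\infty)$ unchanged. By Lemma~\ref{l-usc}, after passing to a subsequence, $A_0(\xi^{v,i})$ does not depend on $i$ and
$$A_k(\xi^{v,i})\subset\lambda(z^v_k)\qquad\text{for all $i$ and all }k\geq-N_v-L.$$
As $\lambda(z^v)$ is unmarked, $A(\xi^{v,1})$ has a last mark $t_v<-N_v$.

Assign distinct \emph{even} integers $j_v\geq2$ to the vertices of $\cH$. Applying Lemma~\ref{l-sign}(a) to $A(\xi^{v,1})$, $t_v$ and $j_v$, we get an \emph{entry tube} $P^v\in\Omega$ and an integer $m_v\geq2$ such that:
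\begin{itemize}
\item[(E1)] $P^v_k\subset\lambda(z^v_k)$ for $k\geq-N_v$, and $P^v_0=A_0(\xi^{v,i})$ for \emph{every} $i$;
\item[(E2)] the last mark of $P^v$ is $-m_v$, the word $pq^{j_v}r$ runs in $P^v$ on $[-m_v-L,t_v)$, and $P^v_{t_v}=A_*$.
\end{itemize}
We also record:
\begin{itemize}
\item[(E3)] let $D$ be $P^v$ or some $A(\xi^{v,i})$; if a path on $(-\infty,0]$ ends in $\lambda(v)$ and is related to a path running in $D$, then it runs in $D$.
\end{itemize}
Indeed, continue the first path in $\lambda(z^v)$ and the second in $D$. They remain related, because $D_k\subset\lambda(z^v_k)$ for $k\geq0$.

Symmetrically, inserting a loop in the far future of $\xi^v$ gives sequences $\eta^{v,i}$. Lemma~\ref{l-sign}(b) with $j=j_v$ then gives an \emph{exit tube} $F^v\in\Omega$, with first mark $m'_v\geq2$, which satisfies the time reversals of (E1)--(E3).

\subsection{Gluing}
Let $\ell$ be a path on $\cH$, indexed by an interval $I$ with endpoints $-\infty\leq a\leq b\leq\infty$. Put $v:=\ell_a$ and $w:=\ell_b$. Here and below, whatever refers to an infinite endpoint is to be omitted. Extend $\ell$ to a bi-infinite path $z$ on $\cH$ using the past of $z^v$ and the future of $z^w$. Define a tube $B(\ell)$ by
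$$B_k(\ell):=\begin{cases}P^v_{k-a}&\text{if }k\leq a,\\ \lambda(\ell_k)&\text{if }a<k<b,\\ F^w_{k-b}&\text{if }k\geq b,\end{cases}$$
except that $B_a(\ell):=P^v_0\cap F^w_0$ when $a=b$. By (E1),
\begin{equation}\label{e-inside}
B_k(\ell)\subset\lambda(z_k)\qquad\text{for }a-N_v\leq k\leq b+N_w.
\end{equation}

\begin{proposition}\label{p-glue}
The bi-infinite paths running in $B(\ell)$ form exactly one class. Let $C(\ell)\in\Omega$ be its tube. If $I\neq\ZZ$, the restriction of $C(\ell)$ to $[a-m_v,b+m'_w]$ is a piece with initial signature $j_v$ and terminal signature $j_w$. This piece determines $\ell$ up to translation.
\end{proposition}

\begin{proof}
If $I=\ZZ$, then $B(\ell)=\lambda(\ell)\in\Omega$. We assume $I\neq\ZZ$.

\step{1}{Some bi-infinite path runs in $B(\ell)$.}

If $I=[a,\infty)$, follow the entry tube up to time $a$ and continue in $\lambda(z)$. The case $I=(-\infty,b]$ is symmetric. So let $I=[0,b]$ be finite. We need a path running in $\lambda(\ell)$ from $P^v_0$ to $F^w_0$. This is the only place where the product structure is used.

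Let $\alpha^i$ be $\xi^{v,i}_{(-\infty,0]}$, continued by a path running in $\lambda(z)$ and independent of $i$. Let $\beta^i$ be $\eta^{w,i}_{[0,\infty)}$, placed on $[b,\infty)$ and preceded by a path running in $\lambda(z)$ and independent of $i$. Both sequences converge to paths running in $\lambda(z)$. Hence $\pi(\alpha^i)$ and $\pi(\beta^i)$ tend to $y:=\bar\pi(\lambda(z))$.

Let $K$ be the closure of the union of the orbits of all $\alpha^i$ and $\beta^i$. We check that $K$ is admissible. Let $K_0$ be the union of the classes that meet the orbit closure of $\xi^v$ or of $\xi^w$. By local finiteness it is compact, and it is admissible. Each $\alpha^i$ or $\beta^i$ is a concatenation of boundedly many segments of elements of $K_0$ and words from a fixed finite list. So $K$ is compact, and a word absent from $K_0$ occurs a bounded number of times in each element of $K$. All invariant probabilities on $K$ are thus carried by $K_0$. Since measures on $\pi(K)$ lift to $K$, the set $K$ is admissible.

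Definition~\ref{d-lps} now gives a compact invariant set $K'$ and, for large $i$, points $x^i\in K'$ with
$$\sup_{k\leq0}d(T^k\pi x^i,T^k\pi\alpha^i)\to0,\qquad\sup_{k\geq0}d(T^k\pi x^i,T^k\pi\beta^i)\to0.$$
By compactness and the Bowen property, two elements of $K\cup K'$ with close enough images have related symbols at time $0$. So, for large $i$, $x^i$ is related to $\alpha^i$ on $(-\infty,0]$ and to $\beta^i$ on $[0,\infty)$. Every limit point of $(x^i)$ has image $y$, hence runs in $\lambda(z)$. So $x^i_{[0,b]}$ runs in $\lambda(\ell)$ for large $i$. By (E3) and (E1), $x^i_0\in A_0(\xi^{v,i})=P^v_0$. Likewise $x^i_b\in F^w_0$.

\step{2}{These paths form a class.}

They are regular and pairwise related. Let $x$ be one of them and let $x'\in\cls x$. By \eqref{e-inside}, (E0) and its time reversal, $x_I$ and $x'_I$ extend to related bi-infinite paths, the first of which runs in $\lambda(z)$. Then the second does too, so $x'_I$ runs in $\lambda(\ell)$. By (E3) and its time reversal, $x'$ runs in $B(\ell)$ on $(-\infty,a]$ and on $[b,\infty)$.

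\step{3}{Marks and signatures.}

We have $C_k(\ell)\subset B_k(\ell)$ for all $k$. As $\lambda(z)$ is unmarked and $N_v,N_w\geq2L$, \eqref{e-inside} excludes marks in $[a-L,b+L]$. By (E2) there is none in $(a-m_v,a-L)$.

By (E2) and \eqref{e-min}, $C(\ell)$ equals $A_*$ at time $a+t_v$. So any path running in $B(\ell)$ on $(-\infty,a+t_v]$ can be continued in $C(\ell)$. It follows that $C(\ell)$ coincides with the translated entry tube up to time $a+t_v$. In particular $pq^{j_v}r$ runs in it, which gives the mark at $a-m_v$ and the initial signature. The right end is symmetric.

\step{4}{The piece determines $\ell$.}

Suppose that $\ell,\ell'$ give the same piece on the same interval. The signatures show that they have the same end vertices, hence the same interval $I$. A path running in the piece runs on $I$ in both $\lambda(\ell)$ and $\lambda(\ell')$. The extensions $z,z'$ agree at the ends of $I$ and outside $I$, so $\lambda(z)$ and $\lambda(z')$ have a common bi-infinite path. Hence they are equal, and $z=z'$.
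\end{proof}

\subsection{Proof of Part (B)}
We build a graph $\tilde\cG$ with a base vertex $o$. An \emph{excursion} is a finite or infinite path, not reduced to one vertex, which is at $o$ at its finite endpoints and at no other time. To each excursion $\omega$ we attach a tube $\Theta(\omega)$ on the same interval, compatibly with translations. Every path added below has length at least $2$ and new interior vertices.

\step{1}{Connecting $\cH$.}

Start with $\cH$ and $o$. For each vertex $v$ of $\cH$, add an \emph{entry path} of length $m_v$ from $o$ to $v$ and an \emph{exit path} of length $m'_v$ from $v$ to $o$. An excursion $\omega$ of this graph consists of a path $\ell$ on $\cH$, with an entry path if $\ell$ has a first vertex and an exit path if it has a last one. Let $\Theta(\omega)$ be the restriction of $C(\ell)$ to the interval of $\omega$. By Proposition~\ref{p-glue}, distinct excursions that meet $o$ receive distinct pieces. The finite ones among these pieces have two even signatures.

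\step{2}{The remaining infinite pieces.}

Index the forward pieces by $\NN$. They form a Borel subset of $\cF^\NN$. Indeed, by Proposition~\ref{p-free}, they are the sequences whose concatenation with one fixed backward piece lies in $\Omega$ and has its last mark at $0$. (A backward piece exists: take the tube of $\cdots ppqq\cdots$, which has no mark far in the past by Lemma~\ref{l-words}(ii).) For $\ell$ indexed by $[0,\infty)$, each $C_k(\ell)$ depends on finitely many terms of $\ell$. So the forward pieces used in Step~1 form a Borel set, by Lusin--Suslin.

The unused forward pieces, without their constant first term $A_*$, thus form a Borel set $R\subset\cF^\NN$. Write $R$ as the image of a closed subset of $\NN^\NN$ under a continuous injection. The graph of this map is a closed subset of $(\NN\times\cF)^\NN$. Add to our graph the tree of its finite prefixes, directed away from the root, and identify the root with $o$. Label each vertex by its last $\cF$-entry, and the root by $A_*$. Reading labels is a bijection from the infinite branches to the unused forward pieces. This defines $\Theta$ on these branches.

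Let $\tau$ be a vertex of this tree at depth $n\geq1$. We claim that there are arbitrarily long finite pieces, with odd terminal signature, whose terms at times $0,\dots,n$ are contained in the labels from $o$ to $\tau$. Take $A\in\Omega$ with last mark $0$, whose forward piece is read on a branch through $\tau$. Take $x$ running in $A$ and reading $pq$ on $[-L,L)$. Inserting a loop that contains $pq$ far enough in the future gives $x'$ with $A_k(x')\subset A_k$ for $|k|\leq n+L$. Then $A(x')$ is marked at $0$ and has a next mark $t>n$. Lemma~\ref{l-sign}(b) at $t$, with $j$ large and odd, proves the claim.

Choose such a piece, on $[0,s]$ with $s\geq n+2$. Add a path of length $s-n$ from $\tau$ to $o$. This creates exactly one new excursion, to which we attach that piece.

Treat the unused backward pieces symmetrically, with a second tree and odd initial signatures. The two trees have countably many vertices, so we can give pairwise distinct lengths to all the finite pieces chosen in this step. Each has an odd signature, so none was used in Step~1.

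\step{3}{The remaining finite pieces.}

For each finite piece still unused, add a loop of the same length at $o$ and attach the piece to it. This completes $\tilde\cG$. Every vertex lies on a loop through $o$, so its Markov shift $\tilde X$ is irreducible.

Now $\Theta$ is a bijection from the excursions that meet $o$ to all the pieces. The other excursions are the bi-infinite paths on $\cH$, where $\Theta=\lambda$. For $z\in\tilde X$, let $\Theta(z)$ be the concatenation of the tubes of its excursions. By Proposition~\ref{p-free}, $\Theta(z)$ lies in $\Omega$ and its marks are the visits of $z$ to $o$. Hence $\Theta:\tilde X\to\Omega$ is injective. Its image consists of all tubes of $\Omega$ that have a mark, and all $\lambda(z)$ with $z$ a bi-infinite path on $\cH$.

Thus $\tilde\pi:=\bar\pi\circ\Theta$ is an injective semiconjugacy. Its image contains $\pi(K)$ for every admissible $K$, by the definition of $\cH$. It carries the required measures by Lemma~\ref{l-meas}.

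\step{4}{The modulus of continuity.}

\begin{claim}
Let $\omega$ be a finite path on $\tilde\cG$, not reduced to $o$, which visits $o$ at most at its ends. There is an excursion $\omega^*$ extending $\omega$ such that $\Theta(\omega')_k\subset\Theta(\omega^*)_k$ for all times $k$ of $\omega$ and all excursions $\omega'$ extending $\omega$.
\end{claim}

\begin{proof}[Proof of the claim]
If $\omega$ meets the interior of a loop of Step~3, or of a path added to a tree in Step~2, only one excursion extends it. If $\omega$ lies in a tree, take an infinite branch through it for $\omega^*$.

Otherwise $\omega$ lies in the graph of Step~1. Complete any entry or exit path whose interior it meets. This gives a path $\bar\omega$ contained in every $\omega'$. Each end of $\bar\omega$ is $o$ or a vertex of $\cH$. At the ends of the second kind, continue forever in $\cH$; this defines $\omega^*$. Let $\ell',\ell^*$ be the parts of $\omega',\omega^*$ in $\cH$. On the interval of $\bar\omega$ we have $B_k(\ell')\subset B_k(\ell^*)$. Any path running in $B(\ell^*)$ on that interval extends to a bi-infinite one, because beyond each end it only has to follow a single tube of $\Omega$. Hence $C_k(\ell')\subset C_k(\ell^*)$ on that interval.
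\end{proof}

Let $z,z'\in\tilde X$ agree on $[-n,n]$. Cut their common word at the visits to $o$ and apply the claim to the first and last parts, which may coincide. Completing with loops at $o$ if necessary, we get $z''\in\tilde X$ with
$$\Theta(z)_k\cup\Theta(z')_k\subset\Theta(z'')_k\qquad(|k|\leq n).$$
A path running in $\Theta(z)$ therefore agrees on $[-n,n]$ with a path running in $\Theta(z'')$. So $d(\tilde\pi z,\tilde\pi z'')\leq\var_n(\pi)$, and the same holds for $z'$. This gives $\var_n(\tilde\pi)\leq2\var_n(\pi)$ and completes the proof of the Main Theorem.\qed

\section{Applications to diffeomorphisms}\label{s-app}

\begin{proof}[Proof of Theorem~\ref{t-basic}]
A Markov partition with small diameter gives an irreducible Markov shift $X$ on a finite alphabet and a H\"older-continuous semiconjugacy $\pi$ onto $\Lambda$. Intersection of rectangles is a Bowen relation for it \cite{Bowen78}. Let $\cM$ be the family of all measures on $\Lambda$. It is open and $X$ is admissible. The local product structure of $\Lambda$ gives Definition~\ref{d-lps} with $K'=X$. Part (B) now yields the result.
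\end{proof}

Let $f,\chi,\mu$ be as in Theorem~\ref{t-class}. We start from the coding of \cite[Sec.~3]{BCS}. In arbitrary dimension, it is stated in \cite{LOP} as the version for homoclinic classes of Theorem~3.1 there; we use properties (C0)--(C3), (C5) and (C9). It provides an irreducible Markov shift $X$ and a H\"older-continuous semiconjugacy $\pi:X\to M$ such that:
\begin{itemize}
\item[(P1)] $\pi|X^\#$ is finite-to-one and has a locally finite Bowen relation;
\item[(P2)] each $\chi$-hyperbolic measure homoclinically related to $\mu$ is the projection of a measure on $X$, and each measure on $X$ projects to a hyperbolic measure homoclinically related to $\mu$;
\item[(P3)] over $\pi(X)$ there is an invariant splitting $E^s\oplus E^u$ such that $\|Df^n|E^s(y)\|$ and $\|Df^{-n}|E^u(y)\|$ decay exponentially for each $y$, and the maps $x\mapsto E^{s}(\pi x),E^{u}(\pi x)$ are continuous on $X$;
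\item[(P4)] each transitive compact $\chi$-hyperbolic set homoclinically related to $\mu$ is the image of a compact invariant subset of $X$.
\end{itemize}
In (P4), a hyperbolic set is $\chi$-hyperbolic if, for some $n\geq1$, it satisfies everywhere
\begin{equation}\label{e-hyp}
\varphi_n(y):=\log\max\bigl(\|Df^n|E^s(y)\|,\ \|Df^{-n}|E^u(f^ny)\|\bigr)<-n\chi.
\end{equation}

\begin{lemma}\label{l-smooth}
The family $\cM$ of $\chi$-hyperbolic measures is open, and $\pi$ has local product structure over it.
\end{lemma}

\begin{proof}
By (P3), $(\varphi_n\circ\pi)_{n\geq1}$ is a subadditive sequence of bounded continuous functions on $X$. We have $\pi_*\nu\in\cM$ exactly when $\int\varphi_n\circ\pi\,d\nu<-n\chi$ for some $n$. So $\cM$ is open. On a compact system, the growth rate of the maximum of a continuous subadditive sequence is the largest of its rates for ergodic measures \cite{Schreiber}. Hence a compact invariant $K\subset X$ is admissible exactly when \eqref{e-hyp} holds on $\pi(K)$ for some $n$.

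Let $K$ be admissible. Let $K_1$ be the set of sequences all of whose words of length $m$ occur in $K$. For large $m$ this is an admissible subshift of finite type in $X$, because \eqref{e-hyp} is an open condition. Pick a periodic orbit in each of its finitely many irreducible components. For each ordered pair of these orbits, add to $K_1$ an orbit of $X$ going from the first to the second. The resulting compact set $K_2\supset K$ is chain transitive. It has the same measures as $K_1$, so it is admissible.

Thus $\Gamma:=\pi(K_2)$ is a chain transitive $\chi$-hyperbolic set. Every compact invariant set close enough to $\Gamma$ is $\chi$-hyperbolic too. Fix a small $\delta_0>0$ and consider the compact space of sequences $(y_k)\in\Gamma^\ZZ$ with $d(fy_k,y_{k+1})\leq\delta_0$. The shift is transitive on it, since $\Gamma$ is chain transitive. By the shadowing lemma \cite[Sec.~18.1]{KH}, each such sequence is shadowed by a unique orbit, which depends continuously on it. These orbits form a transitive compact $\chi$-hyperbolic set $\Lambda\supset\Gamma$. All its measures are homoclinically related to each other, and hence to $\mu$ by (P2). By (P4), $\Lambda=\pi(K')$ for a compact invariant $K'\subset X$.

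Given $\eps>0$, if $y,y'\in\pi(K)$ are close enough, then $\dots,f^{-2}y,f^{-1}y,y',fy',\dots$ is $\eps/2$-shadowed by an orbit in $\Lambda$. This is the property in Definition~\ref{d-lps}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-class}]
By (P1) and Lemma~\ref{l-smooth}, Part (B) applies to $\pi|X^\#$. The bound on $\var_n(\tilde\pi)$ gives H\"older continuity, and (P2) gives the second item. If $\nu$ is a measure on $\tilde X$, then $\tilde\pi_*\nu$ is carried by $\pi(X^\#)$. It lifts to $X$ by averaging over the finite fibers and taking an ergodic component. So (P2) gives the third item.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-surface}]
A nontrivial hyperbolic measure is homoclinically related to a horseshoe, and so to a measure with positive entropy. This is Smale's theorem in the periodic case and Katok's \cite{Katok} otherwise; see \cite[Sec.~2]{BCS}. For a transitive $C^\infty$ surface diffeomorphism, all measures with positive entropy are homoclinically related \cite[Thms.~1 and~2]{BCS}. It remains to apply Theorem~\ref{t-class} to any nontrivial $\chi$-hyperbolic measure.
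\end{proof}

\section{An obstruction to locally compact coding}\label{s-obs}

We prove Theorem~\ref{t-lc}. A totally disconnected basic set is conjugate to a subshift of finite type \cite{Bowen70}, which gives one implication. For the other, let $Z$ be a locally compact Markov shift and let $\psi:Z\to M$ be a continuous injective semiconjugacy whose image carries all measures of $\Lambda$.

\step{1}{A compact set charged by an open set of measures.}

The space $Z$ is a countable union of compact open sets $D_i$. The ergodic measures of $\Lambda$ form a $G_\delta$ subset of the compact space of invariant probabilities, hence a Baire space. It is covered by the closed sets $\{\nu:\nu(\psi D_i)\geq1/k\}$. So there are a compact open $D\subset Z$, a number $c>0$ and a nonempty open set $\mathcal V$ of ergodic measures of $\Lambda$ with
$$\nu(\psi D)\geq c\qquad\text{for all }\nu\in\mathcal V.$$
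Periodic measures are dense \cite{Sigmund}, so $\mathcal V$ contains the measure of a periodic orbit $\cO$. By injectivity, $\psi^{-1}(\cO)$ is a periodic orbit. We enlarge $D$ so that it contains this orbit.

Let $Q:=\psi(D)$. As $\psi:D\to Q$ is a homeomorphism, $Q$ is compact and totally disconnected, and $\psi(D\cap SD\cap S^{-1}D)$ is a neighborhood of $\cO$ in $Q$. So there is $\eps>0$ such that
\begin{equation}\label{e-trap}
y\in Q\text{ and }d(y,\cO)<\eps\implies f(y),f^{-1}(y)\in Q.
\end{equation}

\step{2}{$Q$ contains the local stable and unstable sets of $\cO$ in $\Lambda$.}

Let $h\in\Lambda$ be homoclinic to $\cO$, with $d(f^{-k}h,\cO)<\eps/2$ for all $k\geq0$. Fix $n_0$ such that $d(f^kh,\cO)<\eps/2$ for $k\geq n_0$. Apply the closing lemma to longer and longer segments of the orbit of $h$ whose two ends tend to the same point of $\cO$. We get periodic points $y_m\in\Lambda$ with periods $\tau_m\to\infty$, such that $y_m\to h$, their measures tend to that of $\cO$, and
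$$d(f^ky_m,\cO)<\eps\qquad\text{for }n_0\leq k\leq\tau_m.$$
For large $m$ these measures lie in $\mathcal V$ and $c\tau_m>n_0$. Hence $f^ky_m\in Q$ for some $k\in[n_0,\tau_m]$. Repeated use of \eqref{e-trap} gives $y_m=f^{\tau_m}y_m\in Q$, and so $h\in Q$.

For small $\delta$, such points $h$ are dense in $W^u_\delta(\cO)\cap\Lambda$. This set is therefore contained in $Q$. Using $f^{-1}$, so is $W^s_\delta(\cO)\cap\Lambda$.

\step{3}{Conclusion.}

The points homoclinic to $\cO$ are dense in $\Lambda$. By the local product structure, each point of $\Lambda$ thus has a neighborhood in $\Lambda$ that embeds in
$$(W^u_{\rm loc}(h)\cap\Lambda)\times(W^s_{\rm loc}(h)\cap\Lambda)$$
for some homoclinic point $h$. By Step~2, each factor is mapped into $Q$ by an iterate of $f$, so it is totally disconnected. The compact set $\Lambda$ is covered by finitely many totally disconnected compact neighborhoods, and is therefore totally disconnected.\qed

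\medbreak
The coding of a hyperbolic toral automorphism by a fine Markov partition satisfies the assumptions of the Main Theorem of \cite{Buzzi}. Any recoding $\pi\circ\phi$ with $\phi$ Lipschitz is continuous. So Theorem~\ref{t-lc} does answer Question~4 of that paper in the negative.

\appendix
\section{Further remarks}\label{a-remarks}

\subsection{Local finiteness}
Without local finiteness, (A) fails even up to a null set. Take a bouquet of loops at one vertex, with one loop for each word in the letters $\pm1$ that starts with $+1$ and has zero sum. Label the vertices by these letters and let $\pi$ read the labels. Equality of labels is a Bowen relation. By the recurrence of the simple random walk, $\pi(X^\#)$ carries the symmetric Bernoulli measure $\beta$. Its periodic points all have zero mean.

Suppose that $\pi\circ\phi:Z\to\pi(X^\#)$ is an injective semiconjugacy whose image carries $\beta$, with $\phi$ $1$-Lipschitz. Then $\pi\circ\phi$ reads labels on the vertices of $Z$, and every loop of $Z$ has zero sum. Let $\nu$ be the lift of $\beta$ and let $a$ be a vertex with $\nu\{z_0=a\}>0$. Then
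$$\nu\{z_0=z_n=a\}\leq\beta\{y_0+\dots+y_{n-1}=0\}\to0,$$
contradicting the ergodic theorem.

\subsection{Product structure}
Let $Y\subset\{0,1\}^\ZZ$ be the even shift, in which consecutive $1$'s are separated by an even number of $0$'s. It is a one-block factor of an irreducible subshift of finite type, so (A) codes it bijectively. However, no continuous injective semiconjugacy $\psi$ from an irreducible Markov shift $Z$ to $Y$ covers all its measures.

Otherwise, by injectivity, the fixed point $0^\infty$ would be the image of a fixed point $a^\infty$. By irreducibility, $Z$ contains a point $a^\infty wa^\infty\neq a^\infty$. Its image is $0^\infty w'0^\infty$ for a word $w'$ that begins and ends with $1$. The points $a^\infty wa^nwa^\infty$ lie in a compact subshift, on which $\psi$ is a sliding block code. For all large $n$, their images are therefore $0^\infty w'0^{n+c}w'0^\infty$ with $c$ constant. Half of these sequences are not in $Y$.

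\subsection{Trivial measures}\label{a-saddle}
Take a smooth ergodic area-preserving flow on the surface of genus two whose singularities are two nondegenerate saddles (see, e.g., \cite{Ulcigrai}). For all but countably many $t$, its time-$t$ map is ergodic, hence transitive. It has zero topological entropy \cite{Young}. On the other hand, an irreducible Markov shift with two distinct periodic orbits contains a compact subshift with positive entropy. So no continuous injective coding by an irreducible Markov shift covers both saddles. The word ``nontrivial'' cannot be removed from Corollary~\ref{c-surface}.

\end{document}
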